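\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\PP{{\mathfrak P}}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\noin{\noindent}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Isotropic matrix Schubert varieties]
{Isotropic matrix Schubert varieties and positive Giambelli formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}


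\subjclass[2020]{Primary 14M15; Secondary 05E14, 13P10, 14N15}

\begin{abstract}
We extend the Gr\"obner geometry of Schubert polynomials to the
symplectic and orthogonal groups. The role of the matrix Schubert
varieties is played by the Borel orbit closures in the variety of
matrices with isotropic image. We prove that these varieties are
normal and Cohen--Macaulay, and that they degenerate to reduced unions
of coordinate subspaces indexed by {\em isotropic pipe dreams}. As a
consequence, every equivariant Schubert class on a flag variety of
type B, C, or D is a canonical, manifestly positive polynomial in the
Chern roots divided by one fixed product of linear forms.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $E=\C^N$ be a vector space with a nondegenerate symmetric or
skew-symmetric form, and let $X$ be a variety of isotropic flags in
$E$. The equivariant Schubert classes on $X$ are represented by the
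double Schubert polynomials of Ikeda, Mihalcea, and Naruse \cite{IMN}
and, when $X$ is an even orthogonal Grassmannian, by the double eta
polynomials of Tamvakis \cite{T}. These objects lie in rings with
infinitely many generators and quadratic relations. In type A the
situation is simpler. The double Schubert polynomials of Lascoux and
Sch\"utzenberger \cite{LS} are ordinary polynomials, and they involve
no choices, since they are the multidegrees of Fulton's matrix
Schubert varieties \cite{F}. Knutson and Miller \cite{KM2} explained
their positivity by degenerating these varieties to unions of
coordinate subspaces. The purpose of this paper is to establish the
same picture in types B, C, and D.

Fix integers $n\geq 2$ and $m\geq 1$. Let $N=2n+1$ in type B and
$N=2n$ in types C and D, and write $\ov{a}:=N+1-a$. Choose a basis
$e_1,\ldots,e_N$ of $E$ such that $\langle e_a,e_{\ov{a}}\rangle=1$
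for $a\leq\ov{a}$ and $\langle e_a,e_b\rangle=0$ for $b\neq\ov{a}$.
Let $G$ be $\Sp(E)$ or $\SO(E)$, and let $T\subset B^-\subset G$ be
the subgroups of diagonal and lower triangular matrices. We denote the
weight of $e_a$ by $-t_a$, so that $t_{\ov{a}}=-t_a$.

An $N\times m$ matrix $h=(h_{aj})$ with columns $h_1,\ldots,h_m\in E$
is {\em isotropic} if $\langle h_i,h_j\rangle=0$ for all $i,j$. The
variety $\cN$ of isotropic matrices is acted on by $B^-$ from the left,
and by the group $B_m$ of invertible upper triangular matrices from
the right. A sequence $w=(w_1,\ldots,w_m)$ with entries in
$\{1,\ldots,N,\infty\}$ is {\em admissible} if its finite entries are
distinct and $w_i+w_j\neq N+1$ for all $i\leq j$. Let $Z^\circ_w$ be
the $(B^-\times B_m)$-orbit of the matrix with columns
$e_{w_1},\ldots,e_{w_m}$, where $e_\infty:=0$. These are all the
orbits in $\cN$. We call the closure $Z_w$ of $Z_w^\circ$ an {\em
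isotropic matrix Schubert variety}.

A {\em box} is a pair $(a,j)$ with $1\leq a\leq N$ and $1\leq j\leq
m$, and its weight is $\omega(a,j):=x_j-t_a$. In type C we add a box
$(0,j)$ of weight $2x_j$ to each column, placed between $(n,j)$ and
$(n+1,j)$. Let $\A$ be the affine space with one coordinate $h_{aj}$
of degree $\omega(a,j)$ for each box. We regard $Z_w$ as a closed
subvariety of $\A$; in type C this is done by setting
\begin{equation}
\label{h0}
h_{0j}=\sum_{a=1}^n h_{aj}h_{\ov{a}j}.
\end{equation}
The boxes are read one column at a time, in the order
\[
(N,1),\ldots,(1,1),\ (N,2),\ldots,(1,2),\ \ldots,\ (N,m),\ldots,(1,m).
\]
We use the lexicographic term order in which a variable is larger when
its box is read earlier. The leading term of any minor of $h$ is then
its antidiagonal term, as in \cite{KM2}.

Set $r:=n+m$ and $M:=N+2m$. Let $\wh{W}\subset S_M$ be the Weyl group
of rank $r$ of the same type as $G$. It is generated by
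$s_i:=(i,i+1)(M-i,M+1-i)$ for $1\leq i<r$, together with
\[
s_r:=\begin{cases}
(r,M+1-r) & \text{in types B and C},\\
(r-1,r+1)(r,r+2) & \text{in type D}.
\end{cases}
\]
The box $(a,j)$ is labelled by the letter $s_{m-1+\min(a,\ov{a})}$,
except that the following boxes are labelled by $s_r$: in type C, the
boxes $(0,j)$; in type D, the boxes $(n,j)$ with $j$ odd and $(n+1,j)$
with $j$ even.

\begin{defn}
\label{pipedef}
For a set of boxes $D$, let $D_j$ be the word formed by the labels of
the boxes of $D$ in column $j$, in reading order. Let
$\pi(D)\in\wh{W}$ be the product of the word
\[
Q_D:=D_1\cdot s_{m-1}D_2\cdot s_{m-2}s_{m-1}D_3\cdots
(s_1\cdots s_{m-1})D_m.
\]
We say that $v\in\wh{W}$ has {\em shape} $w$ if, for $1\leq j\leq m$,
we have $v(j)=m+w_j$ when $w_j$ is finite, and $v(j)>m+N$ when
$w_j=\infty$. The set $\cP(w)$ of {\em isotropic pipe dreams} for $w$
consists of the sets $D$ of least cardinality such that $\pi(D)$ has
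shape $w$. Define the {\em isotropic Schubert polynomial}
\[
\PP_w(x\,|\,t):=\sum_{D\in\cP(w)}\ \prod_{(a,j)\in D}\omega(a,j).
\]
\end{defn}

Some examples in type D are given in Table \ref{table1}. A pipe dream
is recorded there by listing the rows of its boxes, with a vertical
bar between the two columns.

\begin{table}[t]
\caption{Isotropic pipe dreams in type D, for $(n,m)=(3,1)$ and $(2,2)$}
\centering
\small
\begin{tabular}{|c|c|c|} \hline
$w$ & $\cP(w)$ & $\PP_w(x\,|\,t)$ \\ \hline
$1$ & $6$,\ \ $1$ & $2x_1$ \\
$2$ & $51$,\ \ $21$ & $2x_1(x_1-t_1)$ \\
$3$ & $421$ & $(x_1-t_1)(x_1-t_2)(x_1+t_3)$ \\
$4$ & $321$ & $(x_1-t_1)(x_1-t_2)(x_1-t_3)$ \\
$5$ & $4321$ & $(x_1-t_1)(x_1-t_2)(x_1^2-t_3^2)$ \\
$6$ & $54321$ & $(x_1-t_1)(x_1^2-t_2^2)(x_1^2-t_3^2)$ \\ \hline
$12$ & $4|21$,\ \ $1|21$,\ \ $43|4$,\ \ $43|1$ & $2(x_1+x_2)(x_1x_2+t_1t_2)$ \\
$21$ & $31|21$,\ \ $431|4$,\ \ $431|1$ &
$(x_1-t_1)(x_1+t_2)\big((x_2-t_1)(x_2-t_2)+2x_2(x_1+t_1)\big)$ \\
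$34$ & $21|21$ & $(x_1-t_1)(x_1-t_2)(x_2-t_1)(x_2-t_2)$ \\
$43$ & $321|21$ & $(x_1-t_1)(x_1^2-t_2^2)(x_2-t_1)(x_2-t_2)$ \\ \hline
\end{tabular}
\label{table1}
\end{table}

\begin{thm}
\label{mainthm}
Let $w$ be any admissible sequence.

\smallskip
\noin
{\em (a)} The initial ideal of the prime ideal of $Z_w\subset\A$ is
\[
\bigcap_{D\in\cP(w)}\big(h_{aj}\ :\ (a,j)\in D\big).
\]

\noin
{\em (b)} The multidegree of $Z_w\subset \A$ is $\PP_w(x\,|\,t)$.

\smallskip
\noin
{\em (c)} The variety $Z_w$ is normal and Cohen--Macaulay, with
rational singularities. Its ideal in the space of $N\times m$ matrices
is generated by the quadrics $\langle h_i,h_j\rangle$ and by linear
combinations of minors of $h$, each of which involves a single set of
columns.
\end{thm}

Suppose next that $m\leq n$, and let $X$ be the variety of isotropic
flags $V_1\subset\cdots\subset V_m\subset E$ with $\dim V_j=j$. (In
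type D with $m=n$, we keep both connected components.) The Schubert
varieties $X_w\subset X$ are indexed by the admissible sequences with
finite entries: $X_w$ is the closure of the $B^-$-orbit of the flag
spanned by $e_{w_1},\ldots,e_{w_m}$. We identify $x_j$ with the class
$-c_1^T(V_j/V_{j-1})$ in $\HH_T^*(X,\Z)$, and set
\[
\Delta:=\prod_{1\leq i\leq j\leq m}(x_i+x_j).
\]

\begin{thm}
\label{giambelli}
The class $\Delta$ is not a zero divisor in $\HH^*_T(X,\Z)$, and for
every Schubert variety $X_w\subset X$ we have
\begin{equation}
\label{giameq}
[X_w]^T=\frac{\PP_w(x\,|\,t)}{\Delta}.
\end{equation}
\end{thm}

Every flag variety $G/P$ is dominated by a component of some $X$, and
pullback embeds its equivariant cohomology, taking Schubert classes to
Schubert classes. Theorem \ref{giambelli} is therefore an equivariant
Giambelli formula for all $G/P$ of types B, C, and D. Section
\ref{proofsec} also contains a version in $K$-theory, and shows that
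$\PP_w$ is obtained from a product of linear forms by divided
differences, just as in type A.

The proof rests on one observation: $Z_w$ is a Kazhdan--Lusztig
variety for the classical group of rank $n+m$, in such a way that the
matrix entries are Bott--Samelson coordinates (Proposition
\ref{key}). The idea of realizing a determinantal variety as a slice
of a Schubert variety is classical, and was applied to matrix Schubert
varieties in \cite{F}. In our case the ambient Schubert cell is a
non-abelian unipotent group, and the isotropy equations come from its
commutators. Once this identification is made, the degeneration is
supplied by a general theorem of Knutson \cite{Kn1, Kn2}, and the sum
defining $\PP_w$ becomes an instance of the localization formula of
Andersen, Jantzen, and Soergel \cite{AJS} and Billey \cite{Bi}, with
a common factor removed.

The polynomials $\PP_w$ are different from the Schubert polynomials of
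\cite{BH, FK, IMN}, which represent the Schubert classes with no
denominator. Fomin and Kirillov \cite{FK} observed that such
representatives cannot have all the properties of the type A
polynomials. Pipe dream formulas for the polynomials of \cite{BH,
IMN}, which use an additional infinite alphabet, were found by
Kirillov and Naruse \cite{KN} and by Smirnov and Tutubalina \cite{ST}.
On the geometric side, the closest earlier works known to us are those
of Escobar, Fink, Rajchgot, and Woo \cite{EFRW} and of Marberg and
Pawlowski \cite{MP}, which treat rank conditions on symmetric and
skew-symmetric matrices. The singularities of the null cone $\cN$
itself were studied by Hesselink \cite{He}.

We point out two limitations. The division in (\ref{giameq}) must be
performed before the variables $t_a$ are set to zero. Moreover, our
results do not give a Littlewood--Richardson rule for isotropic flag
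varieties, comparable to the recent type A rules of Lam \cite{La} and
of Hodges and Yin \cite{HY}.

The paper has three further sections. Section \ref{prelim} collects
the facts about Kazhdan--Lusztig varieties that we need. Section
\ref{matsec} identifies $Z_w$ with such a variety. In Section
\ref{proofsec} we deduce the two theorems and discuss their
consequences for degeneracy loci and double eta polynomials.

\section{Kazhdan--Lusztig varieties and subwords}
\label{prelim}

In this section $\wh{G}$ denotes any complex semisimple group, with
opposite Borel subgroups $\wh{B}$, $\wh{B}^-$ and Weyl group $\wh{W}$.
For $v,y\in\wh{W}$, let $C_y:=\wh{B}y\wh{B}/\wh{B}$ and
$C^v:=\wh{B}^-v\wh{B}/\wh{B}$, and let $Y^v$ be the closure of $C^v$.
The {\em Kazhdan--Lusztig variety} is $K_{v,y}:=Y^v\cap C_y$. We use
the following standard facts.

\medskip
\noin
(K1) The set $C^v\cap C_y$ is nonempty if and only if $v\leq y$. It is
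then irreducible of codimension $\ell(v)$ in $C_y$, and dense in
$K_{v,y}$ \cite{Ri}.

\medskip
\noin
(K2) The product of the scheme $K_{v,y}$ with an affine space is
torus-equivariantly isomorphic to an open subset of $Y^v$
\cite[Lemma A.4]{KL}. Hence $K_{v,y}$ is reduced, normal, and
Cohen--Macaulay with rational singularities, because Schubert
varieties are \cite[Ch.\ 3]{BK}.

\medskip
\noin
(K3) Scheme-theoretic intersections of the varieties $Y^v$ are
reduced. If $P$ is a parabolic subgroup and $L$ is an ample line
bundle on $\wh{G}/P$, then each Schubert variety in $\wh{G}/P$ is cut
out as a scheme by sections of $L$ \cite{Ra}, \cite[Ch.\ 2--3]{BK}.

\medskip

Let $Q=(s_{i_1},\ldots,s_{i_L})$ be a reduced word for $y$, with roots
$\beta_k:=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. Choose nonzero
root vectors $X_{\beta_k}$. The map
\begin{equation}
\label{coords}
z=(z_1,\ldots,z_L)\ \longmapsto\ u(z)\,y\wh{B}, \qquad
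u(z):=\exp(z_1X_{\beta_1})\cdots\exp(z_LX_{\beta_L})
\end{equation}
is an isomorphism $\C^L\to C_y$. Let $I_{v,Q}\subset\C[z]$ be the
ideal of $K_{v,y}$, and define
\[
M_{v,Q}:=\bigcap_J\,(z_k\ :\ k\in J),
\]
where $J$ runs over the subwords of $Q$ which are reduced words for
$v$. Here subwords are identified with their sets of positions.

The coordinate $z_k$ has torus weight $-\beta_k$. The $K$-polynomial
of a homogeneous quotient of $\C[z]$ is the product of its character
with $\prod_k(1-e^{-\beta_k})$. The rings $\C[z]/I_{v,Q}$ and
$\C[z]/M_{v,Q}$ have the same $K$-polynomial, namely
\begin{equation}
\label{Kpoly}
\sum_{J\,:\,\delta(J)=v}(-1)^{|J|-\ell(v)}\prod_{k\in J}(1-e^{-\beta_k}),
\end{equation}
where $\delta(J)$ is the Demazure product of the subword $J$. For the
first ring this is the restriction formula of Graham and Willems
\cite{Gr, W}, combined with (K2). For the second it is
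\cite[Thm.\ 4.1]{KM1}.

The next result is due to Knutson (\cite[Thm.\ 7]{Kn2}; see also
\cite{Kn1}). We include a proof, since we depend on the precise
coordinates and term order.

\begin{prop}
\label{knutson}
For the lexicographic order with $z_1>\cdots>z_L$, we have
$\init(I_{v,Q})=M_{v,Q}$.
\end{prop}
\begin{proof}
Since the two quotient rings have the same character, it suffices to
prove that $\init(I_{v,Q})\subset M_{v,Q}$. We use induction on $L$,
the case $L=0$ being clear. Write $s:=s_{i_1}$, $y=sy'$, and
$Q=(s,Q')$. In the copy of $\SL_2$ associated to $s$, let
\[
\xi(c):=\begin{pmatrix}1&c\\0&1\end{pmatrix} \quad \text{and} \quad
\dot{s}:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
After rescaling the coordinates, the point (\ref{coords}) is
$\xi(z_1)\dot{s}p$, where $p\in C_{y'}$ has coordinates
$(z_2,\ldots,z_L)$.

If $sv>v$, then $Y^v$ is stable under this $\SL_2$, so $I_{v,Q}$ is
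generated by $I_{v,Q'}$. No reduced word for $v$ begins with $s$, so
$M_{v,Q}$ is generated by $M_{v,Q'}$, and we are done.

Assume that $sv<v$. A reduced word for $v$ in $Q$ either uses the
first letter or lies in $Q'$, and in both cases it contains a reduced
word for $sv$ lying in $Q'$. Therefore
\begin{equation}
\label{Mincl}
M_{sv,Q'}+z_1M_{v,Q'}\subset M_{v,Q}.
\end{equation}
Let $f=f_dz_1^d+\cdots+f_0$ be an element of $I_{v,Q}$, with
$f_k\in\C[z_2,\ldots,z_L]$ and $f_d\neq 0$.

Suppose that $d>0$, and let $p\in K_{v,y'}$. For $c\neq 0$ the matrix
$\xi(c)\dot{s}\xi(1/c)$ is lower triangular, so $f(c,\xi(1/c)p)=0$.
Dividing by $c^d$ and letting $c\to\infty$ gives $f_d(p)=0$. Thus
$f_d\in I_{v,Q'}$, and $\init(f)\in z_1M_{v,Q'}$ by induction.

Suppose that $d=0$, and let $p\in C^{sv}\cap C_{y'}$. We can write
$\dot{s}p=u'\xi(-c)v\wh{B}$ for some $c\in\C$ and some $u'$ in the
unipotent radical of the parabolic subgroup generated by $\wh{B}^-$
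and $\dot{s}$. As $\xi(c)$ normalizes this radical, the point
$\xi(c)\dot{s}p$ lies in $K_{v,y}$, and so $f(p)=0$. By (K1) we get
$f\in I_{sv,Q'}$, hence $\init(f)\in M_{sv,Q'}$. The inclusion
(\ref{Mincl}) completes the proof.
\end{proof}

\section{Isotropic matrix Schubert varieties}
\label{matsec}

\subsection{The orbits}
Let $F^a$ be the span of $e_a,\ldots,e_N$. Given an $N\times m$ matrix
$h$, let $V_j$ be the span of its first $j$ columns. Set
$w_j(h):=\infty$ if $h_j\in V_{j-1}$, and otherwise let $w_j(h)$ be
the largest $a$ such that $h_j\in F^a+V_{j-1}$.

\begin{lemma}
\label{orbits}
For every $h\in\cN$ the sequence $w(h)$ is admissible, and
$Z^\circ_w=\{h\in\cN\ |\ w(h)=w\}$.
\end{lemma}
\begin{proof}
The sequence $w(h)$ is constant on orbits, and equals $w$ on
$Z_w^\circ$. It remains to show that each $h\in\cN$ lies in some
$Z_w^\circ$. Using $B_m$, we make every column with $w_j(h)=\infty$
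equal to zero. The remaining columns are independent and span an
isotropic flag. By the Bruhat decomposition, an element of $B^-$ takes
this flag to a $T$-fixed one, which is a coordinate flag because the
weights of the $e_a$ are distinct. A further element of $B_m$ turns the
nonzero columns into basis vectors.
\end{proof}

\subsection{A Schubert cell of a larger group}
Let $\wh{E}$ be the vector space with ordered basis
\[
(f_1,\ldots,f_M):=(p_m,\ldots,p_1,\ e_1,\ldots,e_N,\ g_1,\ldots,g_m).
\]
We extend the form to $\wh{E}$, with the same symmetry, by declaring
that $\langle p_j,g_j\rangle=1$ and $\langle f_i,f_k\rangle=0$ for
$i+k\neq M+1$. From now on $\wh{G}$ is $\Sp(\wh{E})$ or $\SO(\wh{E})$,
and $\wh{B}$ and $\wh{B}^-$ are its upper and lower triangular
subgroups. The Weyl group is the group $\wh{W}$ of the introduction.
Denote the weight of $f_i$ by $\varepsilon_i$, and write
$x_j:=\varepsilon_{m+1-j}$ and $t_a:=-\varepsilon_{m+a}$. The vectors
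$p_j$, $e_a$, $g_j$ then have weights $x_j$, $-t_a$, $-x_j$.

Let $Q$ be the word $Q_D$ of Definition \ref{pipedef} when $D$ is the
set of all boxes, and let $y$ be its product. We call the letters
$s_{m-j+1},\ldots,s_{m-1}$ which precede column $j$ {\em auxiliary}.

\begin{lemma}
\label{word}
The word $Q$ is reduced, and $f_{y(j)}=g_j$ for $1\leq j\leq m$. The
roots of the auxiliary letters preceding column $j$ are
$x_1+x_j,\ldots,x_{j-1}+x_j$. The root of the letter in the box
$(a,j)$ is $\omega(a,j)$.
\end{lemma}
\begin{proof}
In types B and C, each column has the word $s_m\cdots s_r\cdots s_m$.
In type D, an odd column has the word $s_m\cdots
s_{r-2}s_{r-1}s_rs_{r-2}\cdots s_m$. In each case the roots of this
word, taken by itself, are
\[
\varepsilon_m-\varepsilon_{m+1},\ \ldots,\ \varepsilon_m-\varepsilon_{m+N},
\quad \text{that is,} \quad
\varepsilon_m-t_N,\ \ldots,\ \varepsilon_m-t_1,
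\]
with $2\varepsilon_m$ inserted in the middle in type C. Its product
negates $\varepsilon_m$, in type D also negates $\varepsilon_r$, and
fixes the other $\varepsilon_i$ with $i\leq r$. In an even column in
type D, the commuting letters $s_{r-1}$ and $s_r$ are interchanged.
The product is the same, and $\varepsilon_r$ is replaced by
$-\varepsilon_r$ in the list of roots.

It follows by induction on $j$ that the initial segment of $Q$ ending
with column $j$ maps $(\varepsilon_1,\ldots,\varepsilon_m)$ to
\[
(x_m,\ldots,x_{j+1},-x_1,\ldots,-x_j).
\]
It fixes $\varepsilon_{m+1},\ldots,\varepsilon_r$, except that in type
D it multiplies $\varepsilon_r$ by $(-1)^j$. Indeed, the auxiliary
letters preceding column $j$ move the entry $x_j$ past
$-x_1,\ldots,-x_{j-1}$ into position $m$, and column $j$ then negates
it. This gives the stated roots, as the two sign changes of
$\varepsilon_r$ cancel in an even column. All of these roots are
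positive, so $Q$ is reduced. The case $j=m$ gives
$y(\varepsilon_i)=-x_i$ for $i\leq m$.
\end{proof}

We now choose the root vectors in (\ref{coords}). Let $\epsilon:=1$ in
types B and D and $\epsilon:=-1$ in type C. For $1\leq a\leq N$ and
$i<j$, define
\begin{align*}
X_{x_j-t_a}&:\ g_j\mapsto e_a, \quad e\mapsto-\langle e,e_a\rangle p_j \ \ (e\in E),\\
X_{x_i+x_j}&:\ g_i\mapsto p_j, \quad g_j\mapsto-\epsilon p_i,\\
X_{2x_j}&:\ g_j\mapsto p_j \quad \text{(in type C)},
\end{align*}
with all other basis vectors mapped to zero. These operators lie in
the Lie algebra of $\wh{G}$ and have the indicated weights. We write
$z_{ij}$ for the coordinate of the auxiliary letter with root
$x_i+x_j$, and $h_{aj}$ for the coordinate of the box $(a,j)$. This
identifies $\A$ with the subspace of $C_y$ where all the $z_{ij}$
vanish. The term order of Proposition \ref{knutson} restricts to the
one in the introduction.

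\begin{lemma}
\label{columns}
With these coordinates, the element $u=u(z)$ satisfies
\begin{equation}
\label{ugj}
ug_j=g_j+h_j+\sum_{k>j}z_{jk}\,p_k+b_j\,p_j
-\sum_{i<j}\big(\epsilon z_{ij}+\langle h_j,h_i\rangle\big)p_i,
\end{equation}
where $b_j=-\frac{1}{2}\langle h_j,h_j\rangle$ in types {\em B} and
{\em D}, and $b_j=h_{0j}-\sum_{a=1}^nh_{aj}h_{\ov{a}j}$ in type {\em C}.
\end{lemma}
\begin{proof}
Write $u=u_1\cdots u_m$, where $u_k$ is the product of the factors
coming from column $k$ and the auxiliary letters preceding it. Each
$u_k$ fixes all the vectors $p_i$. For $k>j$ we have
$u_kg_j=g_j+z_{jk}p_k$. For $i<j$ we have $u_ig_j=g_j$ and
$u_ie=e-\langle e,h_i\rangle p_i$ for $e\in E$.

It remains to compute $u_jg_j$. The factors from the boxes $(a,j)$ act
in the order $a=1,\ldots,N$. They take $g_j$ to
\[
g_j+h_j-\Big(\sum_{a<b}h_{aj}h_{bj}\langle e_a,e_b\rangle
+\frac{1}{2}\sum_ah_{aj}^2\langle e_a,e_a\rangle\Big)p_j.
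\]
The factor from the box $(0,j)$ in type C adds $h_{0j}p_j$, and the
auxiliary factors add $-\epsilon\sum_{i<j}z_{ij}p_i$. Equation
(\ref{ugj}) follows.
\end{proof}

\subsection{The comparison with Kazhdan--Lusztig varieties}

\begin{prop}
\label{key}
Let $w$ be admissible. Among the elements $v\leq y$ of shape $w$ there
is a unique one of least length, denoted $\wh{w}$. As subvarieties of
$C_y$, we have
\[
K_{\wh{w},y}=Z_w\subset\A.
\]
Moreover, the map $D\mapsto Q_D$ is a bijection from $\cP(w)$ to the
set of subwords of $Q$ which are reduced words for $\wh{w}$.
\end{prop}
\begin{proof}
Consider a point $uy\wh{B}$ of $C_y$, and let $C^v$ be the cell
containing it. By Lemma \ref{word}, the first $m$ subspaces of the
corresponding flag are the spans $\Gamma_j$ of $ug_1,\ldots,ug_j$.
Since $\wh{B}^-$ is lower triangular, for $j\leq m$ the integer $v(j)$
is the largest $i$ such that
\begin{equation}
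\label{position}
ug_j\in\operatorname{span}(f_i,\ldots,f_M)+\Gamma_{j-1}.
\end{equation}

It follows that $v(1),\ldots,v(m)$ all exceed $m$ if and only if the
coefficients of all the $p_k$ in (\ref{ugj}) vanish, for every $j$.
The coefficients with $k>j$ give the equations $z_{jk}=0$. Those with
$k<j$ then give $\langle h_j,h_k\rangle=0$. Finally, $b_j=0$ is the
equation $\langle h_j,h_j\rangle=0$ in types B and D, and is equation
(\ref{h0}) in type C. The condition therefore says exactly that our
point lies in $\cN\subset\A$.

For such a point we have $ug_j=g_j+h_j$. Reducing (\ref{position})
modulo $g_1,\ldots,g_m$ shows that $v(j)=m+w_j(h)$ if $w_j(h)$ is
finite, and that $v(j)>m+N$ otherwise. By Lemma \ref{orbits}, we
conclude that
\[
Z_w^\circ=\bigsqcup_v\,(C^v\cap C_y),
\]
the union over all $v\leq y$ of shape $w$. The left hand side is an
orbit of a connected group, hence irreducible. So exactly one of the
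sets on the right has maximal dimension, and that set is dense. By
(K1), it is indexed by the unique shortest element $\wh{w}$, and its
closure in $C_y$ is $K_{\wh{w},y}$. This proves the first two
assertions.

Each variable $z_{ij}$ lies in $I_{\wh{w},Q}$, and hence in
$M_{\wh{w},Q}$, by Proposition \ref{knutson}. Therefore every reduced
word for $\wh{w}$ in $Q$ contains all the auxiliary letters, and is
equal to $Q_D$ for a unique set of boxes $D$. At least one such word
exists, as $\wh{w}\leq y$. On the other hand, let $D$ be any set such
that $\pi(D)$ has shape $w$. Then $\pi(D)\leq y$, so
\[
|D|+\binom{m}{2}=|Q_D|\geq\ell(\pi(D))\geq\ell(\wh{w}),
\]
with equality throughout if and only if $Q_D$ is a reduced word for
$\wh{w}$. This proves the last assertion.
\end{proof}

\section{The proofs of Theorems \ref{mainthm} and \ref{giambelli}}
\label{proofsec}

\subsection{Proof of Theorem \ref{mainthm}}
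Let $I$ be the ideal of $Z_w$ in $\A$. Proposition \ref{key} gives
$I_{\wh{w},Q}=(z_{ij})+I$, and therefore
$\init(I_{\wh{w},Q})=(z_{ij})+\init(I)$. Part (a) follows from
Proposition \ref{knutson} and the bijection in Proposition \ref{key}.
The multidegree is unchanged on passing to the initial ideal, and is
additive over the components of top dimension, so (a) implies (b).
The first statement of (c) follows from (K2).

We turn to the equations. Let $W\subset \wh{W}$ be the subgroup
generated by $s_{m+1},\ldots,s_r$, which fixes $1,\ldots,m$. The shape
of $v$ depends only on the coset $vW$, so $\wh{w}$ is the shortest
element of $\wh{w}W$. By Deodhar's criterion \cite[Thm.\ 2.6.1]{BB},
the variety $Y^{\wh{w}}$ is then the intersection of the inverse
images of its projections to the Grassmannians of isotropic $j$-planes
in $\wh{E}$, for $1\leq j\leq m$. By (K3), this holds as schemes, and
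each projection is cut out by sections of the Pl\"ucker line bundle.
The space of all such sections is an irreducible representation, so it
is spanned by the Pl\"ucker coordinates.

We deduce that $I_{\wh{w},Q}$ is generated by linear combinations of
the maximal minors of the matrices with columns $ug_1,\ldots,ug_j$.
Let $I_0\subset I_{\wh{w},Q}$ be the ideal generated by the
coefficients of the $p_k$ in (\ref{ugj}). Modulo $I_0$, each of these
maximal minors is zero or, up to sign, a minor of $h$. Moreover,
$\C[z]/I_0$ is the polynomial ring in the entries of $h$ modulo the
quadrics $\langle h_i,h_j\rangle$. Finally, the ideal of $Z_w$ is
homogeneous in each column of $h$ separately, so we may split each
generator according to the columns of its minors. \qed

\subsection{Proof of Theorem \ref{giambelli}}
Let $T_m\subset B_m$ be the diagonal torus. The group $T\times T_m$
acts on $\A$ with the weights $\omega(a,j)$, and by Theorem
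\ref{mainthm}(b) the equivariant class of $Z_w$ in $\A$ is
$\PP_w(x\,|\,t)$.

Let $\A^\circ\subset\A$ be the open set where $h_1,\ldots,h_m$ are
independent, and let $\iota:\cN^\circ\to\A^\circ$ be the inclusion of
$\cN^\circ:=\cN\cap\A^\circ$. The subvariety $\cN^\circ$ is defined by
the functions $\langle h_i,h_j\rangle$ for $i<j$ and the functions
$b_j$ of Lemma \ref{columns}. Their differentials are independent on
$\A^\circ$, because the form is nondegenerate, and their degrees are
the factors of $\Delta$. Hence $\cN^\circ$ is smooth, and the
equivariant Euler class of its normal bundle is $\Delta$.

The map $\cN^\circ\to X$ which sends a matrix to the flag spanned by
its columns is a principal $B_m$-bundle. It identifies $\HH_T^*(X)$
with $\HH^*_{T\times T_m}(\cN^\circ)$, compatibly with our two uses of
the symbols $x_j$. The inverse image of $X_w$ is $Z_w\cap\cN^\circ$.
The self-intersection formula now gives
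\[
\PP_w(x\,|\,t)=\iota^*\iota_*[X_w]^T=\Delta\cdot[X_w]^T.
\]
At the $T$-fixed point indexed by an admissible sequence $v$, the
class $\Delta$ restricts to $\prod_{i\leq j}(t_{v_i}+t_{v_j})$. This is
nonzero, since $v_i+v_j\neq N+1$. As restriction to the fixed points
embeds $\HH_T^*(X,\Z)$ in a product of copies of $\Z[t_1,\ldots,t_n]$,
the class $\Delta$ is not a zero divisor. \qed

\medskip

The argument also applies in equivariant $K$-theory. Note that
$\wh{w}=\pi(D)$ for any $D\in\cP(w)$, and let $d(w)$ denote the common
cardinality of these pipe dreams.

\begin{cor}
In $K_T(X)$ we have
\[
[\cO_{X_w}]\prod_{1\leq i\leq j\leq m}(1-e^{-x_i-x_j})=
\sum_{D\,:\,\delta(Q_D)=\wh{w}}(-1)^{|D|-d(w)}
\prod_{(a,j)\in D}(1-e^{-\omega(a,j)}),
\]
and this equation determines $[\cO_{X_w}]$.
\end{cor}
\begin{proof}
A subword of $Q$ with Demazure product $\wh{w}$ contains a reduced
word for $\wh{w}$, and thus contains all the auxiliary letters.
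Dividing (\ref{Kpoly}) by the factors of these letters shows that the
right hand side is the $K$-polynomial of $Z_w\subset\A$. Now apply the
self-intersection formula and restrict to the fixed points, as above.
\end{proof}

\subsection{Divided differences}
We continue to assume that $m\leq n$ and that $w$ has finite entries.
The simple roots of $G$ are $t_{i+1}-t_i$ for $i<n$, together with
$-t_n$, $-2t_n$, or $-t_{n-1}-t_n$ in type B, C, or D, respectively.
For a simple root $\alpha$, the reflection $s_\alpha$ permutes the
indices $1,\ldots,N$, and so acts on the variables $t_a$ and on the
entries of $w$. Let $\partial_\alpha f:=(f-s_\alpha f)/\alpha$.

\begin{cor}
\label{ddcor}
If $X_w$ is a point, then $\PP_w$ is the product of the weights of all
boxes $(a,j)$ with $a\notin\{w_1,\ldots,w_j\}$. For every $w$, the
following equality holds in the polynomial ring $\Z[x,t]$:
\[
\partial_\alpha\PP_w=\begin{cases}
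\PP_{s_\alpha w} & \text{if $\dim X_{s_\alpha w}>\dim X_w$},\\
0 & \text{otherwise}.
\end{cases}
\]
\end{cor}
\begin{proof}
If $X_w$ is a point, then $Z_w$ is the coordinate subspace of $\A$
defined by the stated boxes. In general, let $[Z_w]$ be the
multidegree of $Z_w$ in the space of $N\times m$ matrices. It equals
$\PP_w$ in types B and D. In type C, it follows from (\ref{h0}) that
\begin{equation}
\label{typeC}
\PP_w=2^mx_1\cdots x_m\,[Z_w].
\end{equation}
Let $P_\alpha\supset B^-$ be the minimal parabolic subgroup for
$\alpha$. Localization on $P_\alpha/B^-\cong{\mathbb P}^1$ shows that
$\partial_\alpha[Z_w]$ is the push forward of the fundamental class of
$P_\alpha\times^{B^-}Z_w$. In the first case, the variety
$P_\alpha\times^{B^-}X_w$ maps birationally onto $X_{s_\alpha w}$, so
$P_\alpha\times^{B^-}Z_w$ maps birationally onto $Z_{s_\alpha w}$. In
the second case, $Z_w$ is stable under $P_\alpha$ and the push forward
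vanishes.
\end{proof}

\subsection{Degeneracy loci}
Since $\PP_w$ is a multidegree, it also computes degeneracy loci of
morphisms which need be neither injective nor isotropic. Let $S$ be a
nonsingular variety, and let $\mathcal{E}$ be the vector bundle with
fiber $E$ associated to a principal $B^-$-bundle on $S$. Thus
$\mathcal{E}$ carries a form and a flag of subbundles $\mathcal{F}^a$.
Let $\mathcal{A}_1\subset\cdots\subset\mathcal{A}_m$ be a complete
flag of vector bundles, and let $\phi:\mathcal{A}_m\to\mathcal{E}$ be
any morphism. For an admissible sequence $w$, the variety $Z_w$ defines
a subvariety of the total space of
$\operatorname{Hom}(\mathcal{A}_m,\mathcal{E})$. Let $\Omega_w\subset
S$ be its scheme-theoretic inverse image under $\phi$.

\begin{cor}
Suppose that the codimension of $\Omega_w$ in $S$ equals that of $Z_w$
in the space of $N\times m$ matrices. Then $\Omega_w$ is
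Cohen--Macaulay. Its class is obtained by substituting
\[
x_j=-c_1(\mathcal{A}_j/\mathcal{A}_{j-1}) \quad \text{and} \quad
t_a=-c_1(\mathcal{F}^a/\mathcal{F}^{a+1})
\]
in the polynomial $\PP_w$ in types {\em B} and {\em D}, and in the
polynomial $\PP_w/(2^mx_1\cdots x_m)$ in type {\em C}.
\end{cor}
\begin{proof}
By Theorem \ref{mainthm} and (\ref{typeC}), the subvariety of the
total space is Cohen--Macaulay and has the stated class. It meets the
section $\phi$ properly, so the local equations of the section form a
regular sequence on it. Both assertions follow.
\end{proof}

\subsection{The Grassmannian $\OG(n-k,2n)$}
We finish by returning to the setting of \cite{T}. Work in type D with
$m=n-k$, where $0<k<n$. A typed $k$-strict partition $\lambda$ inside
the $(n-k)\times(n+k-1)$ rectangle determines integers $p_j(\lambda)$,
which record the jumps of $\dim(\Sigma\cap F^{2n+1-q})$, as a function
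of $q$, for $\Sigma$ in the Schubert cell of $\lambda$. Let $w$ be the
increasing arrangement of the integers $2n+1-p_j(\lambda)$. Then $X_w$
is the inverse image of the Schubert variety $X_\lambda\subset
\OG(n-k,2n)$. The variety $Z_w$ is stable under all invertible column
operations, so $\PP_w$ is symmetric in $x_1,\ldots,x_m$. By
\cite[Thm.\ 1]{T}, the class $[X_\lambda]^T$ is the image of the
double eta polynomial $H_\lambda(c\,|\,t)$ under the geometrization
map $\pi_n$, which sends the variable $t_i$ of that paper to our
$t_{n+i}$. Theorem \ref{giambelli} therefore gives
\[
\pi_n\big(H_\lambda(c\,|\,t)\big)\prod_{1\leq i\leq j\leq n-k}(x_i+x_j)
=\sum_{D\in\cP(w)}\ \prod_{(a,j)\in D}(x_j-t_a).
\]
The signs and the negative powers of $2$ in the raising operator
formula for $H_\lambda$ are absent from the right hand side, and the
same rule applies whatever the type of $\lambda$.

\end{document}
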